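\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Frustrated ferromagnetic spin systems: chirality transitions in every dimension and in the whole helimagnetic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar spins on $\Z^d$ with competing ferromagnetic and antiferromagnetic interactions along the axes. We compute the $\Gamma$-limit of the energy of chirality transitions in every dimension, for couplings converging to any point of the helimagnetic range or to the helimagnet/ferromagnet transition point, at any rate. Away from that point walls of all orientations have finite energy. We estimate this energy from both sides, uniformly up to the transition point.
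\end{abstract}

\section{Introduction}

In a helimagnet the spins turn by a fixed angle from one site to the next. When the helix is caused by frustration, both senses of rotation have the same energy, and domains of different chirality can coexist. This paper is concerned with the energy of the walls between such domains.

A state of the F-AF model (for $d=2$ also called the $J_1$-$J_3$ model) is a map $u:i\in\Z^d\mapsto u^i\in S^1$, with formal energy
\begin{equation}\label{formal}
-J\sum_{k=1}^d\sum_i(u^i,u^{i+e_k})+\sum_{k=1}^d\sum_i(u^i,u^{i+2e_k}).
\end{equation}
For $0<J<4$ the ground states are helices which turn by the angle $a_k\arccos(J/4)$ in the direction $e_k$. The vector $a\in\{\pm1\}^d$ is their chirality. The helices unwind as $\delta=1-J/4$ tends to zero, and $J=4$ is the helimagnet/ferromagnet transition point.

For chains, Cicalese and Solombrino \cite[Theorem 4.2]{CS} let $\delta_n$ vanish together with the lattice spacing $\la_n$. They showed that a transition costs $\frac83\sqrt2\,\delta_n^{3/2}$ to leading order, and found three $\Gamma$-limits, according to whether $l=\lim_n\la_n/\sqrt{2\delta_n}$ is zero, positive or infinite. They also suggested that higher dimensions could be reached by slicing. Scilla and Vallocchia \cite{SV} treated chains for all $J$. For $d=2$, $J_n\to4$ and $l=0$, Cicalese, Forster and Orlando \cite{CFO} proved that the limit is the one given by slicing, but restricted to curl-free chiralities. Their domains are simply connected and satisfy an additional boundary regularity condition. For $d=2$ and $0<l<\infty$, Ginster, Koser and Zwicknagl \cite{GKZ} computed the limit on a square under ferromagnetic and periodic boundary conditions, and they exhibited a regime in which vortices are favorable. Variants with diagonal interactions and with $S^2$-valued spins are studied in \cite{CFO2} and \cite{CRS}.

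To our knowledge the limit was not known for $J<4$ in any dimension $d\ge2$, nor in any regime for $d\geq3$. For $J<4$ the curl-free constraint is not to be expected: Li, Nattermann and Pokrovsky \cite{LNP} argued on physical grounds that walls of generic orientation do occur, and consist of arrays of vortices. This leads to two problems:
\begin{itemize}
\item[(i)] compute the $\Gamma$-limit for every $d$ and all sequences $\la_n\to0$, $J_n\to J\in(0,4]$;
\item[(ii)] compare the energy of a wall with the total energy of the one-dimensional transitions along the chains that cross it.
\end{itemize}

Our main result, Theorem \ref{main}, solves (i) on every bounded Lipschitz domain. If $J<4$, the limit is an interfacial energy on partitions into $2^d$ phases, with no differential constraint. If $J=4$, we obtain an explicit limit for each value of $l$. Problem (ii) is the subject of Theorem \ref{wall}. The energy per unit area of a wall with normal $\nu$ between the chiralities $a$ and $b$ is comparable, uniformly as $J\to4$, with
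\[
\delta^{3/2}+\delta^{1/2}\,|(a-b)\wedge\nu| .
\]
Slicing gives the exact value when $\nu$ is parallel to $a-b$, and for $J>2$ only then. Remark \ref{open} lists what we have not determined.

For $J<4$ we follow the scheme used by Bach, Cicalese, Kreutz and Orlando \cite{BCKO} for the antiferromagnetic XY model on the triangular lattice. There the main difficulty is to change the boundary values of a spin field, and this is done along one-dimensional frames by controlling winding numbers. We use instead an averaged projection onto $S^1$, an idea of Hardt, Kinderlehrer and Lin \cite{HKL}. It works in every dimension, and it also allows us to vary $J$ and to build vortex walls. For $J=4$ and $l=0$ the recovery sequence is obtained by convolution, as in \cite{CDL,P,CFO}. We show that a single sign-changing kernel is almost optimal for all admissible walls at once.

\section{Notation and preliminaries}

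Throughout, $d\ge1$ and $\Omega\subset\R^d$ is bounded, open and connected, with Lipschitz boundary. We identify $\R^2$ with $\C$, denote by $\iota$ the imaginary unit, and set $\sgn0=-1$ and
\[
K=\{\pm1\}^d,\quad \Omega^{+h}=\{x:\dist(x,\Omega)<h\},\quad \Omega^{-h}=\{x:B_h(x)\subset\Omega\}.
\]
For $a,b\in K$ and $\nu\in S^{d-1}$, the function $z_{a,b,\nu}$ equals $a$ on $\{x\cdot\nu>0\}$ and $b$ elsewhere. We fix, as a Borel function of $\nu$, an open unit cube $Q^\nu$ centered at $0$ with two faces orthogonal to $\nu$, and put $Q^\nu_T=TQ^\nu$. The constant $C$ may change from line to line.

We recall some facts from \cite{AFP}. Let $z\in BV(\Omega;K)$ have jump set $S_z$, traces $z^\pm$ and normal $\nu_z$, and let $\mu_z$ be the restriction of $\Hd$ to $S_z$. Then $Dz=(z^+-z^-)\otimes\nu_z\,\mu_z$, and hence $|\curl z|=|(z^+-z^-)\wedge\nu_z|\,\mu_z$. For $\mu_z$-a.e.\ $x$, with $(a,b,\nu)=(z^+,z^-,\nu_z)(x)$, we have as $r\to0$
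\begin{equation}\label{blow}
z(x+r\,\cdot)\to z_{a,b,\nu}\ \text{ in }L^1_{loc},\qquad r^{1-d}\mu_z(x+r\,\cdot)\overset{*}{\rightharpoonup}\Hd|_{\nu^\perp}.
\end{equation}
Moreover $z$ has an extension in $BV_{loc}(\R^d;K)$ with $|Dz|(\partial\Omega)=0$.

Given $t>0$, we call $z\in L^1_{loc}(\Omega;\R^d)$ \emph{$t$-quantized} if $\curl z=0$ and $t\nabla U=\iota Uz$ for some $U\in W^{1,1}_{loc}(\Omega;S^1)$. On each ball $U=e^{\iota\psi/t}$ with $\nabla\psi=z$, so this means that the periods of $z$ lie in $2\pi t\Z$. If $\Omega$ is simply connected, the condition reduces to $\curl z=0$.

Let $\eta\in C_c^\infty(B_\rho)$ with $\int\eta=1$, and $\eta_h=h^{-d}\eta(\cdot/h)$. Since $\Omega$ is Lipschitz, there is $X\in C_c^\infty(\R^d;\R^d)$ such that $\Phi_h=\mathrm{id}+hX$ maps $\Omega^{+h}$ into $\Omega^{-2\rho h}$ for all small $h>0$. It suffices to take a large multiple of a field pointing uniformly inward. We set
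\[
S_hz=(\nabla\Phi_h)^T\,(\eta_h*z)\circ\Phi_h\qquad\text{on }\Omega^{+h}.
\]

\begin{lemma}\label{quant}
{\rm(a)} If $z$ is $t$-quantized, there is $U\in C^\infty(\Omega^{+h};S^1)$ with $t\nabla U=\iota US_hz$.

{\rm(b)} If $z$ is bounded and curl-free, then for every $t>0$ there is $r_t$ with $\|r_t\|_{W^{1,\infty}(\Omega)}\le Ct$ such that $z+r_t$ is $t$-quantized.
\end{lemma}

\begin{proof}
(a) The local potentials $\psi$ above are determined up to $2\pi t\Z$. Hence $e^{\iota(\eta_h*\psi)/t}$ is well defined, and we compose it with $\Phi_h$.

(b) For a fixed small $h$, the map $\Phi_h$ sends $\Omega$ into a compact subset of $\Omega$ and is homotopic to the identity. So $H_1(\Omega;\Z)$ is finitely generated. By de Rham's theorem there are smooth curl-free fields dual to a basis of this group modulo torsion. After pulling them back by $\Phi_h$, we may assume they lie in $W^{1,\infty}(\Omega)$. A combination with coefficients in $[0,2\pi t)$ moves the periods of $z$ into $2\pi t\Z$.
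\end{proof}

The continuum counterpart of our energies is
\[
G_\e(z,A)=\sum_{k=1}^d\int_A\Big(\frac1\e(1-z_k^2)^2+\e(\partial_kz_k)^2\Big)dx .
\]

\begin{proposition}\label{kernel}
For every $\tau>0$ there are $\rho$ and $\eta\in C_c^\infty(B_\rho)$, with $\int\eta=1$, such that every curl-free $z\in BV(\Omega;K)$ satisfies
\[
\limsup_{\e\to0}G_\e(\eta_\e*z,\Omega^{-2\rho\e})\le\Big(\frac43+\tau\Big)\sum_k|D_kz_k|(\Omega).
\]
\end{proposition}

\begin{proof}
\emph{The kernel.} Let $I(P)=\int_\R\big((1-P^2)^2+(P')^2\big)dt$. As $I(\tanh)=\frac83$, we can fix a smooth $P$, equal to $\pm1$ near $\pm\infty$, with $I(P)\le\frac83+\tau$. For $p\in\{0,\pm1\}^d\setminus\{0\}$ put
\[
P_p[\eta](t)=\int\eta(x)\sgn(t-p\cdot x)\,dx .
\]
We look for $\eta$ with $I(P_p[\eta])\le\frac83+2\tau$ for all $p$. Since $P_{-p}[\eta](t)=-P_p[\eta](-t)$, we keep only one vector of each pair $\pm p$.

Take any $\eta_0\in C_c^\infty$ with integral one, and set $g_p=\frac12(P-P_p[\eta_0])'$. Then $g_p\in C_c^\infty(\R)$ and $\int g_p=0$. Fix a smooth compactly supported probability density $\kappa_p$ on $p^\perp$. Let $\eta_p^R\in C_c^\infty(\R^d)$ be the density of the image of $g_p(s)\kappa_p(y)\,ds\,dy$ under $(s,y)\mapsto sp/|p|^2+Ry$. Then $P_p[\eta_p^R]=P-P_p[\eta_0]$.

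If $p'\ne\pm p$, then $p'$ is not parallel to $p$. Hence $\Theta(r)=\int\kappa_p(y)\sgn(r-p'\cdot y)\,dy$ is smooth and constant near $\pm\infty$. With $c=p\cdot p'/|p|^2$,
\[
P_{p'}[\eta_p^R](t)=\int g_p(s)\Big(\Theta\Big(\frac{t-cs}R\Big)-\Theta\Big(\frac tR\Big)\Big)ds .
\]
This function and its derivative are $O(1/R)$ and vanish for $|t|\ge CR$, so it tends to $0$ in $H^1(\R)$ as $R\to\infty$. Thus $\eta=\eta_0+\sum_p\eta_p^R$ has the required property for large $R$.

\emph{The energy.} Let $f_\e$ be the integrand of $G_\e(\eta_\e*z,\cdot)$, and let $M_\e(x)=\mu_z(B_{\rho\e}(x))$. By the Poincar\'e inequality, $|1-(\eta_\e*z_k)^2|$ and $\e|\nabla\eta_\e*z|$ are at most $C\min\{1,\e^{1-d}M_\e\}$. Hence $f_\e\le C\e^{-d}M_\e$. By Fubini's theorem, with $0/0=0$,
\[
\int_{\Omega^{-2\rho\e}}f_\e\,dx=\int_{S_z}\Big(\int_{B_{\rho\e}(y)\cap\Omega^{-2\rho\e}}\frac{f_\e(x)}{M_\e(x)}\,dx\Big)d\mu_z(y),
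\]
and the inner integral is bounded. At a point $y$ where \eqref{blow} holds, the substitution $x=y+\e\xi$ shows that the inner integral tends to
\[
\int_{B_\rho}\frac{f(\xi\cdot\nu)}{\Hd(B_\rho(\xi)\cap\nu^\perp)}\,d\xi=\int_\R f(t)\,dt ,
\]
where $f(x\cdot\nu)$ is the integrand of $G_1(\eta*z_{a,b,\nu},\cdot)$.

Since $\curl z=0$, we have $\nu=p/|p|$ and $a-b=\pm2p$ for some $p$ as above. The $k$-th component of $\eta*z_{a,b,\nu}$ is $\pm P_p[\eta](p\cdot x)$ if $p_k\neq0$, and $a_k$ otherwise. Therefore $\int f=|p|\,I(P_p[\eta])$. On the other hand $\sum_k|D_kz_k|=2|p|\mu_z$. Dominated convergence concludes the proof.
\end{proof}

The last tool is a lattice form of the projection argument of \cite{HKL}.

\begin{lemma}\label{proj}
Let $N\ge2$ and let $V:\Z^d\to\C^N$ satisfy $1/N\le|V|\le1$. Let $\xi$ be uniformly distributed on the unit sphere of $\C^N$, and set $W=\sum_m\xi_mV_m$ and $w=W/|W|$. For all $i,j\in\Z^d$, $r>0$ and $\alpha\in S^1$,
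\[
\mathbb P(|W^i|\le r)\le Cr^2,\qquad \mathbb E|w^j-\alpha w^i|^2\le C|V^j-\alpha V^i|^{3/2},
\]
with $C=C(N)$.
\end{lemma}

\begin{proof}
The variable $|W^i|^2/|V^i|^2$ has density $(N-1)(1-t)^{N-2}$ on $[0,1]$. This gives the first bound, and also $\mathbb E|W^i|^{-3/2}\le C$. The second bound follows from $|w^j-\alpha w^i|\le2\min\{1,|V^j-\alpha V^i|/|W^i|\}$.
\end{proof}

\section{The energy model}

For $J\in(0,4)$ we write
\[
\delta=1-J/4,\qquad\ph=\arccos(J/4),\qquad q=\sqrt{2\delta}=2\sin(\ph/2).
\]
For $u:\Z^d\to S^1$ and $A\subset\R^d$ let
\[
L_ku^i=u^{i+e_k}-\tfrac J2u^i+u^{i-e_k},\qquad E_J(u,A)=\sum_{i\in A\cap\Z^d}\sum_{k=1}^d|L_ku^i|^2 .
\]
Up to constants and boundary terms, $\frac12E_J$ is the energy \eqref{formal}. Define $\theta_k^i\in[-\pi,\pi)$ by $u^{i+e_k}=e^{\iota\theta_k^i}u^i$, and put
\[
z_k^i=\frac2q\sin\frac{\theta_k^i}2,\qquad s_k^i=\sgn\theta_k^i .
\]
Here $z$ is the order parameter of \cite{CS}. We have $|L_ku^i|^2=\Lambda(\theta_k^{i-e_k},\theta_k^i)$, where
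\begin{equation}\label{Lam}
\Lambda(x,y)=|e^{\iota y}+e^{-\iota x}-2\cos\ph|^2=(\cos x+\cos y-2\cos\ph)^2+(\sin y-\sin x)^2 .
\end{equation}

From now on $\la_n\to0$, $J_n\in(0,4)$, and
\[
J_n\to J\in(0,4],\qquad \e_n:=\la_n/q_n\to l\in[0,+\infty].
\]
The scaled energy is
\[
H_n(u,A)=\la_n^{d-1}q_n^{-3}E_{J_n}(u,A/\la_n),\qquad H_n(u)=H_n(u,\Omega).
\]
For $d=1$ this is the scaling of \cite{CS}. We impose no boundary or periodicity conditions. Lattice functions are regarded as constant on the cells $\la_n(i+[0,1)^d)$. We denote by $z_n(u)$ the function equal to $z^i$ on this cell if $\la_ni\in\Omega$, and to $0$ otherwise. The index $n$ is often omitted.

\subsection{Ground states}

\begin{proposition}\label{ground}
If $Q$ is a lattice cube with at least three sites per side and $E_J(u,Q)=0$, then $z$ is constant on $Q$, with value in $K$.
\end{proposition}

\begin{proof}
By \eqref{Lam}, $\Lambda(x,y)=0$ only if $x=y=\pm\ph$ modulo $2\pi$. So $\theta_k=\pm\ph$ is constant along the lines of direction $e_k$ in $Q$. For $j\ne k$, any spin field satisfies
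\begin{equation}\label{plaq}
(\theta_k^{i+e_j}-\theta_k^i)-(\theta_j^{i+e_k}-\theta_j^i)\in2\pi\Z .
\end{equation}
As $4\ph<2\pi$, the two brackets are equal on $Q$. The first does not depend on $i_k$, and the second does not depend on $i_j$. Their common value $m\in\{0,\pm2\ph\}$ is thus constant on each two-dimensional section. Finally $2m=\theta_k^{i+2e_j}-\theta_k^i\in\{0,\pm2\ph\}$, so $m=0$.
\end{proof}

\subsection{A priori estimates}

Put $\hat z_k=q^{-1}\sin\theta_k=z_k\cos(\theta_k/2)$. From \eqref{Lam} we get the identity
\begin{equation}\label{MM}
H_n(u)=\sum_k\sum_{\la i\in\Omega}\la^d\bigg[\frac1{\e_n}\Big(1-\frac{(z_k^i)^2+(z_k^{i-e_k})^2}2\Big)^2+\e_n\Big(\frac{\hat z_k^i-\hat z_k^{i-e_k}}\la\Big)^2\bigg].
\end{equation}
In particular
\begin{equation}\label{L4}
\|z_n(u)\|_{L^4(\Omega)}^4\le C(1+\e_nH_n(u)).
\end{equation}
As in \cite{CFO,GKZ}, we count vortices through large angles.

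\begin{lemma}\label{vort}
Let $z_n(u_n)\to z$ in $L^1(\Omega)$, and assume that $J=4$ or that $z$ takes values in $K$. Let $A\subset\Omega$ be open, and let $N_n$ be the number of pairs $(i,k)$ with $\la_ni\in A$ and $|\theta_k^i|\ge\pi/2$. Then
\[
|\curl z|(A)\le C(d)\liminf_n\la_n^{d-1}N_n/q_n .
\]
If $J=4$ and $\sup_nH_n(u_n)<\infty$, then $\curl z=0$.
\end{lemma}

\begin{proof}
We have $\theta_k/\ph=\frac2\ph\arcsin(qz_k/2)$ and $|\theta_k|/\ph\le\frac\pi2|z_k|$. Hence $\theta/\ph\to z$ in $L^1_{loc}(\Omega)$. The expression in \eqref{plaq} has modulus at most $4\pi$, and it vanishes unless one of its four angles has modulus at least $\pi/2$. Summation by parts against a test function gives the estimate.

If $J_n\ge3$ and $\pi/2\le|y|\le\pi$, then $\Lambda(x,y)\ge\frac14$. So $\la^{d-1}N_n/q\le4q^2H_n(u_n)$, which gives the last claim.
\end{proof}

Call $z$ a \emph{multi-affine gradient} if $z=\nabla P$ for a polynomial $P$ that is affine in each variable separately. Since $\Omega$ is connected, this is equivalent to $\curl z=0$ and $\partial_kz_k=0$ for all $k$.

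\begin{proposition}\label{diffuse}
Let $J=4$, $l>0$ and $\sup_nH_n(u_n)<\infty$. If $l<\infty$, then $z_n(u_n)$ is precompact in $L^1(\Omega)$. Suppose that $z_n(u_n)\to z$ in $L^1(\Omega)$. If $l<\infty$, then $z$ is $l$-quantized and $G_l(z,\Omega)\le\liminf_nH_n(u_n)$. If $l=\infty$, then $z$ is a multi-affine gradient.
\end{proposition}

\begin{proof}
Let $l<\infty$. Denote by $\partial_k^n$ the forward difference quotient, and by $\Delta_k^n$ the centered second difference quotient. We have
\[
|\partial^n_ku_n|=|z_k|/\e_n,\qquad \Delta_k^nu_n=\la^{-2}L_ku_n-\e_n^{-2}u_n ,
\]
and both are bounded in $L^2_{loc}(\Omega)$. For compactly supported $f$, summation by parts gives $\|\partial_j^n\partial_k^nf\|_2^2\le\|\Delta_j^nf\|_2\|\Delta_k^nf\|_2$. Applying this to $u_n$ times a cut-off, we bound all second difference quotients of $u_n$ in $L^2_{loc}$. Thus $u_n$, $\partial_k^nu_n$ and $\hat z_k=\e_n\operatorname{Im}(\bar u_n\partial_k^nu_n)$ are precompact in $L^2_{loc}$. Since $|z_k-\hat z_k|\le q^2|z_k|^3/4$, precompactness in $L^1(\Omega)$ follows from \eqref{L4}.

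Now let $l\in(0,\infty]$ and $z_n(u_n)\to z$. Then $\curl z=0$ by Lemma \ref{vort}. Also $\theta\to0$ in measure, so $\hat z\to z$ in $L^1_{loc}$. We pass to the limit in \eqref{MM} by Fatou's lemma and weak lower semicontinuity. This gives the lower bound if $l<\infty$, and $\partial_kz_k=0$ if $l=\infty$. For $l<\infty$, the identity $\e_n\partial_k^nu_n=\iota u_nz_ke^{\iota\theta_k/2}$ shows that any limit point $U$ of $u_n$ satisfies $l\nabla U=\iota Uz$.
\end{proof}

The diffuse regime yields a rigidity statement at the scale of the pitch of the helix.

\begin{lemma}\label{rigid}
Let $J_0\in(0,4)$ and $\tau>0$. There is $\gamma=\gamma(\tau,d,J_0)>0$ with the following property. If $J\in[J_0,4)$, $R=\lceil1/q\rceil$, $Q$ is a lattice cube of $(3R)^d$ sites and $E_J(u,Q)\le\gamma q^4R^d$, then $\sum_{i\in Q}|z^i-a|\le\tau R^d$ for some $a\in K$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $(J_n,u_n)$ with $\gamma_n\to0$ and $Q=\{1,\dots,3R_n\}^d$. We may assume that $J_n$ converges. If the limit is less than $4$, then along a subsequence $R_n$ is constant and $u_n$ converges pointwise. This contradicts Proposition \ref{ground}.

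If $J_n\to4$, take $\Omega=(0,1)^d$ and $\la_n=1/(3R_n+1)$. Then $l=\frac13$ and $H_n(u_n)\le C\gamma_n\to0$. By Proposition \ref{diffuse}, a subsequence of $z_n(u_n)$ converges in $L^1$ to a multi-affine gradient with values in $K$. Such a field is constant, which is again a contradiction.
\end{proof}

Compactness for $l=0$ follows by counting bad cubes, in the spirit of \cite{KLLR}.

\begin{proposition}\label{compact}
Let $l=0$, $J_n\ge J_0>0$ and $\sup_nH_n(u_n)<\infty$. Along a subsequence, $z_n(u_n)\to z\in BV(\Omega;K)$ in $L^1(\Omega)$, and $|Dz|(\Omega)\le C(d,J_0)\liminf_nH_n(u_n)$.
\end{proposition}

\begin{proof}
We may take $\gamma$ nondecreasing in $\tau$. Partition $\Z^d$ into cubes $Q$ of $R^d$ sites, and let $\hat Q$ be the concentric cube of $(3R)^d$ sites. We consider only cubes with $\la\hat Q\subset\Omega$. Note that $\la R\to0$.

For $\tau\le\frac12$, call $Q$ $\tau$-good if $E_{J_n}(u_n,\hat Q)\le\gamma(\tau)q^4R^d$. Lemma \ref{rigid} attaches to such a cube a label $a\in K$. The label does not depend on $\tau$, and adjacent good cubes have the same label. Since $qR\ge1$, at most $CH_n(u_n)(\la R)^{1-d}/\gamma(\tau)$ cubes are not $\tau$-good.

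Let $\tilde z_n$ equal the label on the $\frac12$-good cubes, and $(1,\dots,1)$ elsewhere. For $A\subset\subset\Omega$ and $n$ large, $|D\tilde z_n|(A)\le CH_n(u_n)$. For each $\tau$, the cubes that are not $\tau$-good fill a vanishing volume. By \eqref{L4} we get $\limsup_n\|z_n(u_n)-\tilde z_n\|_{L^1(A)}\le\tau|\Omega|$, with $\tau$ arbitrary. We conclude by compactness in $BV$, using \eqref{L4} again near $\partial\Omega$.
\end{proof}

\section{Chirality transitions: the $\Gamma$-limit}

Let $J\in(0,4)$, $a,b\in K$, $\nu\in S^{d-1}$ and $\alpha\in S^1$. Put $v_\alpha^i=\alpha e^{\iota\ph a\cdot i}$ if $i\cdot\nu>0$, and $v_\alpha^i=e^{\iota\ph b\cdot i}$ otherwise. For integers $T>2$ define
\begin{equation}\label{cell}
\begin{gathered}
m_T(a,b,\nu)=\sup_{\alpha\in S^1}\min\{E_J(u,Q_T^\nu):\ u=v_\alpha\text{ outside }Q_{T-2}^\nu\},\\
\sigma_J(a,b,\nu)=\liminf_{T\to\infty}\frac{m_T(a,b,\nu)}{q^3T^{d-1}} .
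\end{gathered}
\end{equation}
For fixed $J$ this is a bounded Borel function.

We say that $H_n$ $\Gamma$-converges to $H$ if two conditions hold. First, $\liminf_nH_n(u_n)\ge H(z)$ whenever $z_n(u_n)\to z$ in $L^1(\Omega;\R^d)$. Second, for every $z$ with $H(z)<\infty$, some such sequence has $H_n(u_n)\to H(z)$.

\begin{theorem}\label{main}
Let $d\ge1$, $J_n\to J\in(0,4]$ and $\la_n/\sqrt{2\delta_n}\to l\in[0,+\infty]$. Then $H_n$ $\Gamma$-converges to the functional $H$ below, which is $+\infty$ on all fields not listed.
\begin{itemize}
\item[(i)] If $J<4$, then for $z\in BV(\Omega;K)$
\[
H(z)=\int_{S_z}\sigma_J(z^+,z^-,\nu_z)\,d\Hd .
\]
\item[(ii)] If $J=4$ and $l=0$, then for $z\in BV(\Omega;K)$ with $\curl z=0$
\[
H(z)=\frac43\sum_{k=1}^d|D_kz_k|(\Omega).
\]
\item[(iii)] If $J=4$ and $0<l<\infty$, then $H(z)=G_l(z,\Omega)$ for $l$-quantized $z\in L^4(\Omega;\R^d)$ with $\partial_kz_k\in L^2(\Omega)$ for all $k$.
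\item[(iv)] If $J=4$ and $l=\infty$, then $H(z)=0$ for multi-affine gradients $z$.
\end{itemize}
In cases {\rm(i)--(iii)}, $\sup_nH_n(u_n)<\infty$ implies that $z_n(u_n)$ is precompact in $L^1(\Omega;\R^d)$.
\end{theorem}

For $d=1$, cases (ii)--(iv) are the three cases of \cite[Theorem 4.2]{CS}, without the periodicity constraint. For $d=2$, case (ii) is the limit found in \cite{CFO}.

Case (i) needs two more propositions. They rely on the following estimates, which hold uniformly for $J$ in a compact subset of $(0,4)$. The Jacobian of the two brackets in \eqref{Lam} does not vanish at $\pm(\ph,\ph)$. Hence, for $x,y\in[-\pi,\pi]$,
\begin{equation}\label{P1}
|x-\ph\sgn x|+|y-\ph\sgn y|+|\sgn x-\sgn y|\le C\Lambda(x,y)^{1/2}.
\end{equation}
So, along sequences of bounded energy, $z_n(u_n)$ and $s(u_n)$ have the same $L^1$ limits. Moreover $R$ is bounded in Lemma \ref{rigid}. That lemma with a small $\tau$ therefore gives
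\begin{equation}\label{P2}
s^i\ne s^{i+e_j}\quad\Longrightarrow\quad E_J(u,B_C(i))\ge1/C .
\end{equation}

\begin{proposition}\label{glue}
Fix $J<4$. Let $T\to\infty$ along a sequence of integers, and let $u=u_T$ satisfy $E_J(u,Q_T^\nu)\le CT^{d-1}$. Assume that $s^i(u)\ne z_{a,b,\nu}(i)$ at only $o(T^d)$ sites of $Q_T^\nu$. Then
\[
m_T(a,b,\nu)\le E_J(u,Q_T^\nu)+o(T^{d-1}).
\]
\end{proposition}

\begin{proof}
Let $\alpha=\alpha_T\in S^1$ be arbitrary and put $f=u/v_\alpha$. The increment $|f^{i+e_k}-f^i|$ equals $|e^{\iota\theta_k^i(u)}-e^{\iota\theta_k^i(v_\alpha)}|$. By \eqref{P1}, the squares of these increments have sum $o(T^d)$ over $Q_T^\nu$.

Fix $M\ge8$ and $\tau\in(0,\frac12)$. The set $Q^\nu_{T-2}\setminus Q^\nu_{(1-\tau)T}$ contains at least $\tau T/(4M)$ disjoint frames $\Sigma=Q^\nu_{t+3M}\setminus Q^\nu_t$ when $T$ is large. On one of them the above sum is $o(T^{d-1})$.

Take a cut-off $\zeta$ with Lipschitz constant $C/M$, equal to $1$ on $Q^\nu_{t+M}$ and to $0$ outside $Q^\nu_{t+2M}$. Apply Lemma \ref{proj} to $V=(\zeta f,1-\zeta)$, and set
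\[
u'=v_\alpha\,w\,|\xi_2|/\xi_2 .
\]
Then $u'=v_\alpha$ outside $Q_{t+2M}^\nu$, and $u'$ is a constant rotation of $u$ in $Q^\nu_{t+M}$. At the sites outside $Q^\nu_{t+M/2}$ we use
\[
|L_k(u')^i|\le|L_kv_\alpha^i|+|w^{i+e_k}-w^i|+|w^{i-e_k}-w^i| .
\]
The energy of $v_\alpha$ on those sites of $Q_T^\nu$ is at most $C\tau T^{d-1}+CT^{d-2}$. The frame has at most $CMT^{d-1}$ sites. By Lemma \ref{proj} and H\"older's inequality, the expected contribution of the increments of $w$ is at most
\[
C\sum_{i\in\Sigma}\sum_k\big(M^{-1}+|f^{i+e_k}-f^i|\big)^{3/2}\le CM^{-1/2}T^{d-1}+o(T^{d-1}).
\]
So, for some $\xi$,
\[
E_J(u',Q^\nu_T)\le E_J(u,Q_T^\nu)+C\big(\tau+M^{-1/2}+o(1)\big)T^{d-1}.
\]
Since $\alpha_T$, $\tau$ and $M$ are arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{transfer}
Let $J_n,J_n'\to J\in(0,4)$, let $A'\subset\subset A$ be bounded open sets, and let $E_{J_n}(u_n,A/\la_n)\le C\la_n^{1-d}$. There are spin fields $u_n'$ such that $s(u_n')-s(u_n)\to0$ in $L^1(A')$ and
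\[
E_{J_n'}(u_n',A'/\la_n)\le E_{J_n}(u_n,A/\la_n)+o(\la_n^{1-d}).
\]
\end{proposition}

\begin{proof}
Put $t=\ph_n'-\ph_n$ and $s=s(u_n)$. Choose integers $M=M_n\to\infty$ with $M|t|\le1$ and $M\la\to0$. For $a\in K$, let $f_a^i$ be the fraction of the sites of $i+\{0,\dots,M-1\}^d$ at which $s=a$. We apply Lemma \ref{proj} to $V^i=(f_a^ie^{\iota ta\cdot i})_{a\in K}$. We have
\[
\gamma_k^i:=|V^{i+e_k}-e^{\iota ts_k^i}V^i|\le\sum_a|f_a^{i+e_k}-f_a^i|+2|t|(1-f^i_{s^i})\le C/M .
\]
In the sums below, $i$ runs over the sites at distance less than $2$ from $A'/\la$. By \eqref{P2}, the number $P$ of bonds within distance $CM$ of $A'/\la$ across which $s$ changes is at most $C\la^{1-d}$. Moreover
\[
\sum_i|f_a^{i+e_k}-f_a^i|\le CP,\qquad\sum_i(1-f^i_{s^i})\le CMP .
\]
Hence $\sum\gamma_k^i\le CP$ and $\sum(\gamma_k^i)^{3/2}\le CM^{-1/2}\la^{1-d}$. For a suitable $\xi$, the numbers $\beta_k^i=|w^{i+e_k}-e^{\iota ts_k^i}w^i|$ therefore satisfy $\sum(\beta_k^i)^2=o(\la^{1-d})$.

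Set $u_n'=u_nw$, and let $L_k'$ be the operator with coupling $J_n'$. Write $x=\theta_k^{i-e_k}$ and $y=\theta_k^i$ for the angles of $u_n$, and $s_x,s_y$ for their signs. Then
\[
|L_k'(u_n')^i|\le|L_ku_n^i|+|D|+\beta_k^i+\beta_k^{i-e_k},
\]
where
\[
D=e^{\iota y}(e^{\iota ts_y}-1)+e^{-\iota x}(e^{-\iota ts_x}-1)-2(\cos\ph_n'-\cos\ph_n).
\]
For fixed signs, $D$ and its derivatives in $x,y$ are $O(|t|)$. Also $D=0$ if $s_x=s_y$ and $x=y=s_x\ph_n$. Thus \eqref{P1} gives $|D|\le C|t|\,|L_ku_n^i|$, and the energy estimate follows. Finally, $s_k^i$ is unchanged unless $\beta_k^i$ or $|\theta_k^i-\ph_ns_k^i|$ exceeds a fixed positive number. This happens at $O(\la^{1-d})$ sites.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Compactness, the constraints on the limit, and the liminf inequality in cases (iii) and (iv) follow from Lemma \ref{vort} and Propositions \ref{diffuse} and \ref{compact}. For the two remaining liminf inequalities, let $z_n(u_n)\to z\in BV(\Omega;K)$ with bounded energy.

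\medskip\noindent\textbf{Liminf inequality, case (i).}
We use the blow-up method of \cite{FM}. By Proposition \ref{transfer} on an exhaustion of $\Omega$, we may assume $J_n=J$. Along a subsequence realizing the liminf, the measures $H_n(u_n,\cdot)$ converge weakly$^*$ in $\Omega$ to some $\mu$. Let $g=d\mu/d\mu_z$.

For $\mu_z$-a.e.\ $x$, \eqref{blow} holds and $r^{1-d}\mu(x+r\overline{Q^\nu})\to g(x)$. A diagonal argument gives $r_j\to0$ and $n_j$ such that $\la_{n_j}/r_j\to0$ and
\[
r_j^{1-d}H_{n_j}(u_{n_j},x+r_jQ^\nu)\le g(x)+o(1),\qquad s(u_{n_j})(x+r_j\,\cdot)\to z_{a,b,\nu}\ \text{ in }L^1(Q^\nu).
\]
Translate $u_{n_j}$ by a lattice point nearest to $x/\la_{n_j}$. Proposition \ref{glue} with $T=\lfloor r_j/\la_{n_j}-\sqrt d\rfloor$ gives $\sigma_J(a,b,\nu)\le g(x)$. It remains to integrate with respect to $\mu_z$.

\medskip\noindent\textbf{Liminf inequality, case (ii).}
On $[-\pi,\pi]$ let $g(x)=2\int_0^x(\cos t-\cos\ph)_+dt$. Then $|g|\le g(\ph)=(\frac23+o(1))q^3$ and $|g'|\le q^2$. We claim that, for small $q$,
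\begin{equation}\label{calib}
2|g(y)-g(x)|\le(1+C\sqrt q)\,\Lambda(x,y).
\end{equation}
Write $\Lambda=A^2+B^2$ as in \eqref{Lam}. If $\max\{|x|,|y|\}\ge\sqrt q$, then $A\le-q/4$, so $\Lambda\ge q^2/16\ge4g(\ph)$. Otherwise $|x-y|\le(1+Cq)|B|$, and $|g'|\le|A|+\sqrt q\,|x-y|$ between $x$ and $y$. In this case \eqref{calib} follows from $2|AB|\le\Lambda$.

Now $q^{-3}g(\theta_k)\to\frac23z_k$ in $L^1_{loc}(\Omega)$. Summing \eqref{calib} and using the lower semicontinuity of the variation, we get $\liminf_nH_n(u_n)\ge\frac43\sum_k|D_kz_k|(\Omega)$.

\medskip
We turn to the limsup inequality. By a diagonal argument, it suffices to prove it up to arbitrarily small errors in the energy and in the $L^1$ limit.

\medskip\noindent\textbf{Limsup inequality, case (i).}
We use a covering argument as in \cite{BFLM}. Fix $\tau>0$. Extend $z$ with $|Dz|(\partial\Omega)=0$, and take a bounded open $A\supset\supset\Omega$ with $|Dz|(\overline A\setminus\Omega)\le\tau$. For $x\in S_z\cap\Omega$, write $\sigma(x)=\sigma_J(z^+,z^-,\nu_z)(x)$. Let $z_x$ be the function $z_{a,b,\nu}(\cdot-x)$ given by \eqref{blow}, and $\Pi_x=x+\nu^\perp$.

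For $\mu_z$-a.e.\ $x$ there are arbitrarily small balls $B=B_r(x)\subset\subset\Omega$ with $r\le\tau$, $|Dz|(\partial B)=0$, $r^{d-1}\le C\mu_z(B)$ and
\[
\int_{\partial B}|z-z_x|\,d\Hd\le\tau\mu_z(B),\qquad \sigma(x)\Hd(B\cap\Pi_x)\le\int_B(\sigma+\tau)\,d\mu_z .
\]
By the Vitali--Besicovitch theorem, finitely many such balls $B_j$, with centers $x_j$ and disjoint closures, cover $S_z\cap\Omega$ up to measure $\tau$. Let $z'=z_{x_j}$ in $B_j$ and $z'=z$ elsewhere. Then $\|z'-z\|_{L^1}\le C\tau$ and $|Dz'|(\overline A\setminus\bigcup_jB_j)\le C\tau$.

Let $\tilde z^i\in K$ be a value taken by $z'$ on a largest portion of the cell of $i$, and put $u^i=e^{\iota\ph\tilde z^i\cdot i}$, where $\ph$ corresponds to the limit coupling $J$. The energy at a site is at most $16d$, and it vanishes if $\tilde z$ is constant on the site and its neighbors. If $\tilde z$ differs on two adjacent cells, the Poincar\'e inequality shows that $|Dz'|\ge\la^{d-1}/C$ on the interior of their union. So the sites of $A/\la$ that do not lie in some $B_j/\la$, at distance more than $C$ from its boundary, contribute at most $(C\tau+o(1))\la^{1-d}$ to $E_J$.

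We now modify $u$ inside $B_j$. Let $(a,b,\nu)$ be the data at $x_j$, and choose $T\ge1/\tau$ with $m_T(a,b,\nu)\le q^3T^{d-1}(\sigma(x_j)+\tau)$. On $\Pi_{x_j}/\la$ take a grid of spacing $T+2\sqrt d+4$ parallel to the faces of $Q^\nu$, and move each node to a nearest lattice point $y$. Keep those $y$ for which $y+Q^\nu_{T+4}\subset B_j/\la$. Except at sites within distance $C$ of the hyperplane, $u$ coincides on this cube with
\[
i\mapsto e^{\iota\ph b\cdot y}v_\alpha^{i-y},\qquad\alpha=e^{\iota\ph(a-b)\cdot y}.
\]
On $y+Q_T^\nu$ we replace $u$ by the corresponding translate and rotation of a minimizer in \eqref{cell}.

Each cube then costs at most $m_T$, apart from sites within distance $C$ of the hyperplane that lie outside the cubes $y+Q^\nu_{T-2}$. In $B_j/\la$ there are at most $C\la^{1-d}(\Hd(B_j\cap\Pi_{x_j})/T+o(1))$ such sites. The resulting fields $u_n$ satisfy $s(u_n)\to z'$ in $L^1(A)$ and
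\[
\limsup_n\la_n^{d-1}q^{-3}E_J(u_n,A/\la_n)\le\int_{S_z\cap\Omega}\sigma\,d\Hd+C\tau .
\]
Proposition \ref{transfer} with $A'=\Omega$ allows us to pass from $J$ to $J_n$.

\medskip\noindent\textbf{Limsup inequality, case (ii).}
Take $\eta$ from Proposition \ref{kernel} and put $\e=\la_n/\ph_n\to0$. With $r_\e$ from Lemma \ref{quant}, let $\omega=S_\e(z+r_\e)$, and let $U$ solve $\e\nabla U=\iota U\omega$ on $\Omega^{+\e}$. Uniformly on $\Omega^{+\e}$,
\[
\omega=(\eta_\e*z)\circ\Phi_\e+O(\e),\qquad\nabla\omega=(\nabla\eta_\e*z)\circ\Phi_\e+O(1).
\]
In particular $|\omega|\le C$, $|\nabla\omega|\le C/\e$, and $\omega\to z$ in $L^1(\Omega)$. Since $\Phi_\e$ is injective with Jacobian $1+O(\e)$,
\begin{equation}\label{Gup}
G_\e(\omega,\Omega^{+\e})^{1/2}\le(1+C\e)\,G_\e(\eta_\e*z,\Omega^{-2\rho\e})^{1/2}+C\e^{1/2}.
\end{equation}

For $y\in[0,\la)^d$ set $u_y^i=U(\la i+y)$. As $\la=\ph\e$ and $\ph\to0$, this defines $u_y$ at all sites entering $H_n$. Its angles are
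\[
\theta_k^i=\ph\,\bar\omega_k(\la i+y),\qquad\bar\omega_k(x)=\int_0^1\omega_k(x+t\la e_k)\,dt .
\]
Hence $z_n(u_y)\to z$ in $L^1(\Omega)$, uniformly in $y$. The inequality $|\cos\ph m-\cos\ph|\le\frac{\ph^2}2|1-m^2|$ gives
\[
\Lambda(\ph m,\ph m')\le\tfrac12\ph^4\big((1-m^2)^2+(1-m'^2)^2\big)+\ph^2(m-m')^2 .
\]
Averaging over $y$, we find that the mean of $H_n(u_y)$ is at most
\[
\Big(\frac\ph q\Big)^3\sum_k\int_{\Omega^{+\e/2}}\bigg(\frac1\e(1-\bar\omega_k^2)^2+\e\Big(\frac{\bar\omega_k(x)-\bar\omega_k(x-\la e_k)}\la\Big)^2\bigg)dx .
\]
By Jensen's inequality, the $L^2$ norms of this difference quotient and of $(\bar\omega_k-\omega_k)/\la$ are at most $\|\partial_k\omega_k\|_{L^2(\Omega^{+\e})}$. Since $\omega$ is bounded and $\la=\ph\e$, the mean is at most $(1+C\ph)G_\e(\omega,\Omega^{+\e})$. We choose $y=y_n$ with energy not above the mean, and conclude by \eqref{Gup} and Proposition \ref{kernel}.

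\medskip\noindent\textbf{Limsup inequality, cases (iii) and (iv).}
In case (iii) take $\omega=S_hz$ with a standard mollifier. As $h\to0$ we have $\omega\to z$ in $L^4(\Omega)$. Moreover $\partial_k\omega_k$ differs from $(\eta_h*\partial_kz_k)\circ\Phi_h$ by at most $Ch(|\nabla\eta_h*z|+|\eta_h*z|)\circ\Phi_h$, which tends to $0$ in $L^2(\Omega)$ because $z\in L^2$. Thus $G_l(\omega,\Omega)\to G_l(z,\Omega)$. For fixed $h$, let $U$ be the smooth map of Lemma \ref{quant}(a) with $t=l$, and set $u_n^i=U(\la_ni)$. Taylor's formula and \eqref{MM} give $z_n(u_n)\to\omega$ and $H_n(u_n)\to G_l(\omega,\Omega)$.

In case (iv) let $z=\nabla P$ and $u_n^i=e^{\iota P(\la_ni)/\e_n}$. At the sites entering $H_n$, the angle $\theta_k^i=q_n\partial_kP(\la_ni)$ does not depend on $i_k$. Hence $z_n(u_n)\to z$, and \eqref{MM} gives $H_n(u_n)\le C/\e_n\to0$.
\end{proof}

\begin{remark}
The proof of (i) works for any Borel orientation of $S_z$, so $\sigma_J(a,b,\nu)=\sigma_J(b,a,-\nu)$. Proposition \ref{glue}, applied to a recovery sequence on $Q^\nu$ with $\la=1/T$, shows that the liminf in \eqref{cell} is a limit.
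\end{remark}

\section{The energy of a wall}

The cost of a transition in a chain is
\[
c_J=q^{-3}\inf\Big\{\sum_{m=1}^M\Lambda(x_{m-1},x_m):\ M\ge1,\ x_0=-\ph,\ x_M=\ph\Big\}.
\]
Up to normalization this is the crease energy of \cite{SV}, except that we do not confine the angles to $[-\pi/2,\pi/2]$. Slicing suggests the surface tension
\[
\sigma_J^{\rm sl}(a,b,\nu)=c_J\sum_{k:\,a_k\ne b_k}|\nu_k| .
\]

\begin{theorem}\label{wall}
Let $J_0\in(0,4)$. There is $C=C(d,J_0)$ such that the following holds for all $J\in[J_0,4)$, $a\ne b$ in $K$ and $\nu\in S^{d-1}$. Set $\Gamma=|(a-b)\wedge\nu|/\delta$, and evaluate $\sigma_J$ and $\sigma_J^{\rm sl}$ at $(a,b,\nu)$. Then
\begin{itemize}
\item[(i)] $0\le\sigma_J-\sigma_J^{\rm sl}\le C\,\Gamma$;
\item[(ii)] if $J_0>2$, then $\sigma_J-\sigma_J^{\rm sl}\ge\Gamma/C$;
\item[(iii)] $(1+\Gamma)/C\le\sigma_J\le C(1+\Gamma)$.
\end{itemize}
\end{theorem}

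\begin{proof}
By Theorem \ref{main}, $\sigma_J(a,b,\nu)=H(z_{a,b,\nu})$ for $\Omega=Q^\nu$ and $J_n=J$.

\medskip\noindent\textbf{Lower bounds.}
Let $u_n$ be a recovery sequence. Let $g(x)$ be the infimum of $\sum_m\Lambda(x_{m-1},x_m)$ over finite chains from $-\ph$ to $x$. Since $\Lambda$ is symmetric, $|g(x)-g(y)|$ is at most the energy of any chain from $x$ to $y$. In particular $|g(x)-g(y)|\le\Lambda(x,y)$, so $g$ is bounded and continuous at $\pm\ph$. It follows that $q^{-3}g(\theta_k)$ converges in $L^1_{loc}$ to $c_J(1+z_k)/2$, where $z=z_{a,b,\nu}$. Lower semicontinuity of the variation gives $\sigma_J\ge\sigma_J^{\rm sl}$.

Now let $J_0>2$, and let $x^-,x,x^+$ be three consecutive angles on a line. As a function of $x$, the sum $\Lambda(x^-,x)+\Lambda(x,x^+)$ equals a constant minus $2(X\cos x+Y\sin x)$, where
\[
X=J-\cos x^--\cos x^+\ge J_0-2,\qquad Y=\sin x^-+\sin x^+\in[-2,2].
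\]
If $\pi/2\le|x|\le\pi$, the sum therefore exceeds its minimum over $x$ by at least
\[
2\big(\sqrt{X^2+Y^2}-|Y|\big)\ge2\kappa,\qquad\kappa:=\sqrt{(J_0-2)^2+4}-2>0 .
\]
Hence
\[
\Lambda(x^-,x)+\Lambda(x,x^+)\ge|g(x^+)-g(x^-)|+2\kappa\,\mathbf 1_{\{|x|\ge\pi/2\}} .
\]
We sum this over all directions and all sites in $A\subset\subset Q^\nu$; each energy term is counted at most twice. The first term on the right is treated as before, and the second by Lemma \ref{vort}. Letting $A\uparrow Q^\nu$ we obtain
\[
\sigma_J\ge\sigma_J^{\rm sl}+\kappa\,|(a-b)\wedge\nu|/(Cq^2),
\]
which is (ii).

\medskip\noindent\textbf{Walls without vortices.}
Let $\nu=p/|p|$ with $a-b=\pm2p$. Take an almost optimal chain for $c_J$ and extend it by constants. Change its sign if necessary, so that $x_m=\pm\ph$ for large $m$, with the sign of $a-b=\pm2p$. Define $f$ by $f(0)=0$ and $f(m+1)-f(m)=x_m$, and put
\[
u^i=\exp\iota\Big(\ph\,\frac{a+b}2\cdot i+f(p\cdot i)\Big).
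\]
Then $z_n(u)\to z_{a,b,\nu}$. A line of direction $e_k$ has no energy if $p_k=0$, and carries the energy of the chain otherwise. The number of such lines crossing the wall in $Q^\nu$ is $\la_n^{1-d}(|\nu_k|+o(1))$. So $\sigma_J=\sigma_J^{\rm sl}$ for these normals. Also $c_J\le C$, since a chain with $\lceil1/q\rceil$ equal steps has $\Lambda\le Cq^4$ at each step.

\medskip\noindent\textbf{Walls with vortices.}
Let $\nu$ be arbitrary. Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Apply Lemma \ref{proj} to
\[
V(x)=\big(\zeta(qx\cdot\nu)e^{\iota\ph a\cdot x},\ (1-\zeta(qx\cdot\nu))e^{\iota\ph b\cdot x}\big).
\]
On $\R^d$ we have $|W|\le1$, $|\nabla W|\le Cq$ and $|\nabla^2W|\le Cq^2$. If $|W^i|\ge C'q$ with $C'$ large, then $|W|\ge|W^i|/2$ on $B_1(i)$, and so $|\nabla^2w|\le Cq^2/|W^i|^2$ there. Since $L_kw$ is the second difference of $w$ plus $q^2w$, and $|L_kw|\le4$, in all cases
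\[
|L_kw^i|\le C\min\{1,q^2/|W^i|^2\}.
\]
The bound $\mathbb P(|W^i|\le r)\le Cr^2$ then gives $\mathbb E|L_kw^i|^2\le Cq^2$.

The field $w$ is a ground state on either side of the slab $|i\cdot\nu|\le1/q+1$. This slab contains at most $C\la_n^{1-d}/q$ sites of $Q^\nu/\la_n$. For suitable $\xi=\xi_n$ we thus have $H_n(w)\le C/q^2$ and $z_n(w)\to z_{a,b,\nu}$. Hence $\sigma_J\le C/\delta$.

\medskip\noindent\textbf{Conclusion.}
Extend $\sigma_J(a,b,\cdot)$ by positive one-homogeneity. Being a $\Gamma$-limit, $H$ is lower semicontinuous in $L^1$. Approximating a flat interface by zigzags with two normals therefore shows that $\sigma_J(a,b,\cdot)$ is subadditive. Write $\nu=\nu'+\nu''$, with $\nu'$ parallel and $\nu''$ orthogonal to $a-b$. Then $|\nu''|\le|(a-b)\wedge\nu|$ and
\[
\sigma_J(a,b,\nu)\le\sigma_J^{\rm sl}(a,b,\nu')+C|\nu''|/\delta\le\sigma_J^{\rm sl}(a,b,\nu)+C|\nu''|/\delta .
\]
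This completes (i), and gives the upper bound in (iii). Proposition \ref{compact} gives $\sigma_J\ge1/C$. This proves the lower bound in (iii) for $J\le3$, where $\Gamma$ is bounded. For $J\ge3$ we combine it with (ii).
\end{proof}

\begin{remark}
For every $J\in(0,4)$ and every curl-free $z\in BV(\Omega;K)$ we obtain $H(z)=\frac{c_J}2\sum_k|D_kz_k|(\Omega)$. For $J>2$ this identity fails whenever $\curl z\neq0$. For $d\ge2$ the slicing formula is wrong on some walls for every $J$: if $a-b=2e_1$ and $\nu=e_2$, then $\sigma_J^{\rm sl}=0$, while $\sigma_J$ is of order $1/\delta$. This divergence explains the constraint in Theorem \ref{main}(ii).
\end{remark}

\begin{remark}\label{open}
When $\nu$ is not parallel to $a-b$, we have no closed formula for $\sigma_J$, and we have not shown that $\delta\sigma_J$ converges as $J\to4$. We do not know whether Theorem \ref{wall}(ii) holds for $J\le2$. We have not treated sequences $J_n\to0$, along which the lattice decouples into $2^d$ sublattices.
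\end{remark}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BCKO} A. Bach, M. Cicalese, L. Kreutz, G. Orlando, The antiferromagnetic XY model on the triangular lattice: chirality transitions at the surface scaling, arXiv:2004.01416.
\bibitem{BFLM} G. Bouchitt\'e, I. Fonseca, G. Leoni, L. Mascarenhas, A global method for relaxation in $W^{1,p}$ and in $SBV_p$, \emph{Arch. Ration. Mech. Anal.} 165 (2002).
\bibitem{CFO} M. Cicalese, M. Forster, G. Orlando, Variational analysis of a two-dimensional frustrated spin system: emergence and rigidity of chirality transitions, \emph{SIAM J. Math. Anal.} 51 (2019), 4848--4893.
\bibitem{CFO2} M. Cicalese, M. Forster, G. Orlando, Variational analysis of the $J_1$-$J_2$-$J_3$ model: a non-linear lattice version of the Aviles--Giga functional, \emph{Arch. Ration. Mech. Anal.} 245 (2022).
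\bibitem{CRS} M. Cicalese, M. Ruf, F. Solombrino, Chirality transitions in frustrated $S^2$-valued spin systems, \emph{Math. Models Methods Appl. Sci.} 26 (2016), 1481--1529.
\bibitem{CS} M. Cicalese, F. Solombrino, Frustrated ferromagnetic spin chains: a variational approach to chirality transitions, \emph{J. Nonlinear Sci.} 25 (2015); arXiv:1312.5573.
\bibitem{CDL} S. Conti, C. De Lellis, Sharp upper bounds for a variational problem with singular perturbation, \emph{Math. Ann.} 338 (2007), 119--146.
\bibitem{FM} I. Fonseca, S. M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} 23 (1992).
\bibitem{GKZ} J. Ginster, M. Koser, B. Zwicknagl, Microstructures in a two-dimensional frustrated spin system: scaling regimes and a discrete-to-continuum limit, arXiv:2406.08339.
\bibitem{HKL} R. Hardt, D. Kinderlehrer, F.-H. Lin, Stable defects of minimizers of constrained variational principles, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988).
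\bibitem{KLLR} G. Kitavtsev, G. Lauteri, S. Luckhaus, A. R\"uland, A compactness and structure result for a discrete multi-well problem with $SO(n)$ symmetry in arbitrary dimension, arXiv:1711.08271.
\bibitem{LNP} F. Li, T. Nattermann, V. L. Pokrovsky, Vortex domain walls in helical magnets, \emph{Phys. Rev. Lett.} 108 (2012), 107203.
\bibitem{P} A. Poliakovsky, Upper bounds for singular perturbation problems involving gradient fields, \emph{J. Eur. Math. Soc.} 9 (2007).
\bibitem{SV} G. Scilla, V. Vallocchia, Chirality transitions in frustrated ferromagnetic spin chains: a link with the gradient theory of phase transitions, arXiv:1612.07262.
\end{thebibliography}

\end{document}
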